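\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\P}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting symplectic billiard trajectories of every period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the number of $k$-periodic trajectories of the symplectic billiard in a smooth strictly convex hypersurface of $\R^{2n}$, for all $k\ge3$. This number is at least $3(k-2)/7$ for every table, and at least $(2n-2)\lfloor (k-1)/2\rfloor+2$ for a generic table. For odd $k$, the second bound is optimal up to the factor $n/(n-1)$. An example with $k=9$ shows that it is false without genericity.
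\end{abstract}

\maketitle

\section{Introduction}

A periodic trajectory of the usual billiard in a convex domain is an inscribed polygon of critical perimeter. In the plane, Birkhoff deduced from this that each rational rotation number is realized by at least two trajectories. In higher dimensions, Farber and Tabachnikov \cite{FT} obtained lower bounds from the topology of the space of inscribed polygons.

Replacing perimeter by symplectic area gives the symplectic billiard of Albers and Tabachnikov \cite{AT}. Its table is a smooth closed strictly convex hypersurface $M\subset\R^{2n}$, and a chord $xy$ reflects to $yz$ when $xz$ has the characteristic direction of $M$ at $y$. Let $N_k(M)$ be the number of $k$-periodic trajectories, up to cyclic permutation and reversal of the vertices. As in \cite{AT}, a shorter trajectory traversed several times is allowed. We assume that $k\ge3$ and write
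$$
m=\left\lfloor\frac{k-1}2\right\rfloor .
$$

In the plane, the theory of twist maps gives $N_k\ge2m$, so from now on $n\ge2$. Theorems 11 and 12 of \cite{AT} state that $N_k\ge1$ for all $k$, and that $N_3,N_4\ge2n$. The authors expected the first estimate to be far from the truth. Recently Albers, Chavez Caliz and Tabachnikov \cite{ACT} proved that $N_{2p}>(n-1)(p-1)$ for odd primes $p$, using the results of \cite{BHTZ} on Finsler billiards. If $k$ is a power of $2$ or of $3$, these theorems provide only $2n$ trajectories. If $k$ is coprime to $6$, they provide one.

The difficulty with a composite period is that the cyclic group does not act freely on polygons; see \cite{Ma} for this issue in the usual billiard. Our main tool is the fact that the generator of this group still has no fixed points. Its trace on the Morse complex is therefore zero in every degree, whereas it acts on homology as the identity.

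Section \ref{space} sets up the Morse theory, and Section \ref{bounds} contains the lower bounds. Theorem \ref{all} gives linear growth in the period, for every table and every $k$:
$$
N_k(M)\ge\frac{6(n-1)}{4n-1}\,m\ge\frac37(k-2).
$$
Theorem \ref{generic} concerns tables whose $k$-periodic trajectories are non-degenerate, which is an open and dense condition. For every $k$, such tables satisfy
\begin{equation}\label{main}
N_k(M)\ge(2n-2)m+2 .
\end{equation}
If $k$ is a prime power or twice a prime power, they satisfy $N_k(M)\ge2nm$. Theorem \ref{dim} proves (\ref{main}) for all tables when $k$ or $k/2$ is prime. This contains the bound $2n$ of \cite{AT} and doubles the bound of \cite{ACT}. The same theorem gives $N_k>(n-1)\log_2k$ for all tables and all $k$.

The last two sections show the limits of such estimates. Theorem \ref{sharp} provides, for every odd $k$, a non-degenerate table with exactly $2nm$ trajectories. Thus the order of growth in Theorem \ref{all} cannot be improved in any fixed dimension, and Theorem \ref{generic} is exact for odd prime powers.

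It is then natural to conjecture that (\ref{main}) holds for all tables and all periods. This is false. Theorem \ref{nine} provides, for every even $n\ge22$, a smooth table of positive curvature that violates (\ref{main}) for $k=9$. We do not know whether some bound of the form $N_k\ge c\,nk$ holds for all tables.

\section{The space of inscribed polygons}\label{space}

\subsection{The variational problem}

\subsubsection{Definitions}
Identify $\R^{2n}$ with $\C^n$. Let $J$ be multiplication by $i$, so that $\omega(a,b)=\langle Ja,b\rangle$. Smooth means $C^\infty$, and the curvature of a table may vanish unless we say otherwise.

For a polygon $(z_j)_{j\in\Z_k}$ inscribed in $M$, let $\nu_j$ be the outer unit normal at $z_j$, and set
$$
\omega_j=\omega(\nu_j,\nu_{j+1}),\qquad F=\sum_j\omega(z_j,z_{j+1}).
$$
The critical points of $F$ on $M^k$ are the solutions of
\begin{equation}\label{law}
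z_{j+1}-z_{j-1}=t_jJ\nu_j,\qquad t_j\in\R .
\end{equation}
They satisfy
\begin{equation}\label{signs}
\langle z_{j+1}-z_{j-1},\nu_{j+1}\rangle=t_j\omega_j,\qquad
\langle z_j-z_{j+2},\nu_j\rangle=t_{j+1}\omega_j .
\end{equation}
A periodic billiard trajectory is a solution with all $t_j\ne0$. By (\ref{signs}) and strict convexity, all $t_j$ and $\omega_j$ then have the same sign. Reversal changes this sign, so we always take it to be positive. Set
$$
\P_k=\{(z_j)\in M^k\mid \omega_j>0\ \text{for all}\ j\}.
$$
If $z_{j+1}=z_{j-1}$, then $\omega_j=-\omega_{j-1}$, which does not happen in $\P_k$. Hence the trajectories are exactly the critical points of $F$ in $\P_k$.

Let $\sigma$ be the shift $(z_j)\mapsto(z_{j+1})$, and let $G\cong\Z_k$ be the group it generates. Then $N_k(M)$ is the number of critical $G$-orbits in $\P_k$. Neither $\sigma$ nor $\sigma^2$ has a fixed point in $\P_k$. We write $\zeta=e^{2\pi i/k}$.

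The quadratic part of $F$ at a trajectory is
\begin{equation}\label{hess}
q(\xi)=\sum_j\omega(\xi_j,\xi_{j+1})-\frac12\sum_jt_j\II(\xi_j),\qquad \xi_j\in T_{z_j}M,
\end{equation}
where $\II\ge0$ is the second fundamental form. Since $\omega_j\neq0$, the form $\omega$ pairs $T_{z_j}M$ with $T_{z_{j+1}}M$ non-degenerately. A vector in the kernel of $q$ is therefore determined by $\xi_0$ and $\xi_1$, and
\begin{equation}\label{null}
\dim\ker q\le4n-2 .
\end{equation}
We call $M$ {\it non-degenerate} (for the period $k$) if $\ker q=0$ at all $k$-periodic trajectories.

\subsubsection{Compactness and genericity}
We regard tables as radial graphs over a sphere, with the $C^\infty$ topology. Tables of positive curvature are dense, as one sees by adding $\eps|z|^2$ to the square of the gauge function.

\begin{lemma}\label{compact}
If a sequence of tables converges to $M$, then every sequence of their $k$-periodic trajectories has a subsequence converging to a trajectory of $M$.
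\end{lemma}

\begin{proof}
A limit polygon satisfies (\ref{law}) with $t_j\ge0$ and $\omega_j\ge0$. Suppose that $t_j=0$. Then $\omega_j=-\omega_{j-1}$, so $\omega_j=0$, and (\ref{signs}) gives $t_{j+1}=0$. Thus all $t_j$ vanish, and the normals $\nu_0,\nu_2,\nu_4,\dots$ have a common limit. This is impossible, because each trajectory of the sequence satisfies $\sum_{j=1}^kt_{2j}\nu_{2j}=0$ with positive coefficients.
\end{proof}

The next argument is standard in the theory of billiards, compare \cite{PS}.

\begin{proposition}
Non-degenerate tables form an open and dense set.
\end{proposition}

\begin{proof}
Openness follows from Lemma \ref{compact}. For density, fix a pattern of coincidences among the $k$ vertices that leaves $s$ distinct points. Consider the $s$-tuples of $2$-jets of the radial function that define a degenerate trajectory with this pattern. They form a semialgebraic set.

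By (\ref{law}), the vertices determine the tangent hyperplanes, which accounts for codimension $s(2n-1)$. Once the $1$-jets are fixed, $\det q$ is a polynomial in the $s$ second fundamental forms. This polynomial is not zero, since $q$ is negative definite when these forms are large. So the codimension exceeds $s(2n-1)$, the dimension of the space of $s$-tuples of points. By the multijet transversality theorem, a generic table avoids this set.
\end{proof}

\subsubsection{The gradient flow near the boundary}
In \cite{FT}, degenerate polygons are excluded by means of the product of the side lengths. For us this role is played by $B=\sum_j\log\omega_j$. This function is proper and bounded above on $\P_k$.

\begin{lemma}\label{barrier}
Let $M$ have positive curvature, and equip it with the Riemannian metric $\II$. Outside a compact subset of $\P_k$, the derivative of $B$ along the gradient of $F$ is positive.
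\end{lemma}

\begin{proof}
Put $p_j=-J(z_{j+1}-z_{j-1})$, so that $dF(\xi)=\sum\langle p_j,\xi_j\rangle$. The gradient flow is $\dot\nu_j=p_j-\langle p_j,\nu_j\rangle\nu_j$. Hence
$$
\dot B=\sum_j\frac{a_j}{\omega_j}-2\sum_j\langle p_j,\nu_j\rangle,\qquad
a_j=\langle z_{j+1}-z_{j-1},\nu_{j+1}\rangle+\langle z_j-z_{j+2},\nu_j\rangle .
$$
Both summands of $a_j$ are non-negative. We show that $\dot B>0$ near every boundary point of $\P_k$.

If $\omega_j=0$ and $a_j>0$ at this point for some $j$, then $\dot B\to+\infty$. Otherwise, $\omega_j=0$ implies $z_{j+2}=z_j$, and hence $\omega_{j+1}=0$. So the boundary point satisfies $z_{j+2}=z_j$ for all $j$.

At nearby points of $\P_k$, the number $r=\max|p_j|$ is then small and positive. Positive curvature gives $\sum a_j\ge cr^2$, and
$$
0<\omega_j<\omega_j+\omega_{j-1}=\omega(\nu_j,\nu_{j+1}-\nu_{j-1})\le Cr .
$$
On each coset of $2\Z_k$, the vectors $p_j$ sum to zero and the normals differ by $O(r)$. Therefore $\sum\langle p_j,\nu_j\rangle=O(r^2)$, and $\dot B\ge cr/C-O(r^2)>0$.
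\end{proof}

\begin{proposition}\label{model}
Assume that $N_k(M)$ is finite. There exist a compact Riemannian $G$-manifold with boundary $X$, equivariantly homotopy equivalent to $\P_k$, and an invariant function $f$ on $X$ with the following properties. The field $-\nabla f$ points inward along $\partial X$. The critical points of $f$ correspond equivariantly to the trajectories of $M$, and near them $f=-F+\mathrm{const}$. Distinct critical orbits have distinct critical values.
\end{proposition}

\begin{proof}
Approximate $M$ by a table $M'$ of positive curvature, with the corresponding $F'$, $B'$ and $\P'_k$. The Gauss maps give an equivariant homeomorphism between $\P_k'$ and $\P_k$. By Lemma \ref{barrier}, for large $C$ the set $X=\{B'\ge-C\}$ is an equivariant deformation retract of $\P_k'$, and $\nabla F'$ points into it.

Now identify $M'$ with $M$ radially. Surround the trajectories of $M$ by an invariant family of small disjoint balls. If $M'$ is close to $M$ and $C$ is large, these balls lie in $X$, and by Lemma \ref{compact} the trajectories of $M'$ lie in the balls of half the radius. Using a fixed invariant cut-off, interpolate between $-F$ on the smaller balls and $-F'$ outside the larger ones. For $M'$ close to $M$, this creates no critical points. Finally, separate the critical values by adding small invariant bump functions that are constant near the critical orbits.
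\end{proof}

\subsection{Homology}

Homology is taken with rational coefficients.

\begin{proposition}\label{homology}
The shift $\sigma$ acts trivially on $H_*(\P_k)$, and the Poincar\'e polynomial of $\P_k$ is
$$
(1+t^{2n-1})\sum_{l=0}^{m-1}t^{l(2n-2)} .
$$
\end{proposition}

\begin{proof}
Put $u_j=J^{-j}\nu_j$ for $j\in\Z$. Then $\omega_j=\langle u_j,u_{j+1}\rangle$ and $u_{j+k}=J^{-k}u_j$. Thus $\P_k$ is the space of broken geodesics in $S^{2n-1}$ from a point $u_0$ to $J^{-k}u_0$, with $k$ links shorter than $\pi/2$.

Slide each $u_j$ toward $u_{j+1}$ by the same fraction of its link. By the triangle inequality, the links remain shorter than $\pi/2$. This is a homotopy from the identity to $J^{-1}\sigma$. Since $J$ is homotopic to the identity through scalars, so is $\sigma$.

Let $\Omega$ be the fiber of the projection to $u_0$, and consider the proper function $-B$ on $\Omega$. Its critical points are geodesics of length $L<k\pi/2$, cut into equal parts. Its Hessian is positive definite in the directions along the geodesic. In each of the $2n-2$ transverse directions, it is a positive multiple of
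$$
\sum_j\big(x_j^2\cos(L/k)-x_jx_{j+1}\big),\qquad x_0=x_k=0 .
$$
The eigenvalues of this form are $\cos(L/k)-\cos(\pi a/k)$ with $0<a<k$.

For odd $k$, we have $L=(l+\frac12)\pi$ with $0\le l<m$, and each $l$ gives one non-degenerate point of index $l(2n-2)$. For even $k$, we have $L=l\pi$ with $0\le l<m$ and $l\equiv m-1\pmod 2$. Then $l=0$ gives a non-degenerate minimum, and $l>0$ gives a non-degenerate critical sphere $S^{2n-2}$ of index $(l-1)(2n-2)$. In both cases, $\Omega$ has the homotopy type of a complex with one cell in each dimension $l(2n-2)$, $0\le l<m$.

Finally, $\P_k=U(n)\times_{U(n-1)}\Omega$ is a pull-back of the bundle with fiber $\Omega$ over $BU(n-1)$. The spectral sequence of the latter bundle degenerates, because its base and fiber have cohomology only in even degrees. So the Leray--Hirsch theorem applies to $\P_k\to S^{2n-1}$.
\end{proof}

We shall use the partial Euler characteristics $\chi_d=\sum_{j\le d}(-1)^j\dim H_j(\P_k)$. By Proposition \ref{homology}, $\chi_d$ is the number of $l\in\{0,\dots,m-1\}$ with $l(2n-2)\le d\le(l+1)(2n-2)$. Hence
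\begin{equation}\label{euler}
\chi_d>0\quad\text{for}\quad0\le d\le(2n-2)m,\qquad\qquad\sum_{d\ \mathrm{even}}\chi_d=nm .
\end{equation}
Note also that every Betti number of $\P_k$ is $0$ or $1$.

\section{Lower bounds}\label{bounds}

In this section we may assume that $N=N_k(M)$ is finite.

\subsection{The trace of the shift}

Take $X$ and $f$ from Proposition \ref{model}. Let $\emptyset=X_0\subset\dots\subset X_N=X$ be regular sublevel sets that separate the critical orbits, and put $C_d^a=H_d(X_a,X_{a-1})$. This space is the direct sum of the local homology groups of the points of the $a$th orbit, and it is finite-dimensional \cite{GM}. The shift permutes the summands and preserves none of them. Hence {\it the trace of $\sigma$ on each $C_d^a$ is zero.}

The spaces $C_d=\bigoplus_aC_d^a$ form a complex of $\Q[G]$-modules that computes $H_*(X)$ and whose differential $\partial$ strictly decreases $a$. Indeed, $\Q[G]$ is semisimple. So the chain complex of $X_a$ is the cone of a map from the shifted chain complex of $(X_a,X_{a-1})$ to that of $X_{a-1}$, and the relative complex is equivariantly homotopy equivalent to its homology. The claim follows by induction on $a$.

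\begin{lemma}\label{three}
For every $d$ with $1\le d\le(2n-2)m$, there exist $a<b<c$ such that $C^a_{d-1}$, $C^b_d$ and $C^c_{d+1}$ are all non-zero.
\end{lemma}

\begin{proof}
Assume the contrary. Let $C_d'$ be the sum of those $C_d^b$ for which $C^a_{d-1}\neq0$ for some $a<b$, and let $C_d''$ be the sum of the others. Then $\partial C_d''=0$, and our assumption gives $\partial C_{d+1}\subset C_d''$. So the complex
$$
C_0\leftarrow\dots\leftarrow C_{d-1}\leftarrow C_d'
$$
is a $G$-invariant direct summand of $C_*$. Its homology is $H_j(X)$ in degrees $j<d$, and it is either $0$ or $H_d(X)$ in degree $d$. The Lefschetz number of $\sigma$ on this summand is therefore $\chi_{d-1}$ or $\chi_d$, which is positive by (\ref{euler}). But computed on chains it is zero.
\end{proof}

\subsection{Arbitrary tables}

\begin{theorem}\label{all}
For every smooth closed strictly convex hypersurface $M\subset\R^{2n}$ and every $k\ge3$,
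$$
N_k(M)\ge\frac{6(n-1)}{4n-1}\left\lfloor\frac{k-1}2\right\rfloor\ge\frac37(k-2).
$$
\end{theorem}

\begin{proof}
The local homology of an isolated critical point of index $\iota$ and nullity $\nu$ is either concentrated in one degree, or vanishes outside the range $\iota<d<\iota+\nu$. This is a consequence of the Gromoll--Meyer shifting theorem, see \cite{GM} and \cite[Chapter 8]{MW}. By (\ref{null}), each $C^a_*$ is supported in at most $4n-3$ consecutive degrees.

A given orbit can thus occur in the triple of Lemma \ref{three} for at most $4n-1$ values of $d$. Counting these occurrences gives $(4n-1)N\ge3(2n-2)m$.
\end{proof}

\subsection{Non-degenerate tables}

\begin{theorem}\label{generic}
Let $k\ge3$, and let $M$ be non-degenerate for the period $k$. Then
$$
N_k(M)\ge(2n-2)\left\lfloor\frac{k-1}2\right\rfloor+2 .
$$
If $k$ is a prime power or twice a prime power, then $N_k(M)\ge2n\lfloor(k-1)/2\rfloor$.
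\end{theorem}

\begin{proof}
Each orbit now contributes to one degree only. By Lemma \ref{three}, all degrees from $0$ to $(2n-2)m+1$ occur. This proves the first claim.

Let $k=p^r$ or $k=2p^r$. The minimal period $e$ of a trajectory is a divisor of $k$ greater than $2$, so $p$ divides $e$. The characteristic polynomial of $\sigma$ on the corresponding $C^a_*$ is $x^e-1$ or $x^e+1$. In either case, the eigenvalues $1$ and $e^{2\pi i/p}$ have the same multiplicity, which is at most one.

Consider the two subcomplexes of $C_*\otimes\C$ on which $\sigma$ acts by these eigenvalues. They have the same dimensions $c_d$, and $\sum c_d\le N$. The first has the homology of $X$, and the second is acyclic. Let $r_d$ and $r'_d$ be the respective ranks of their differentials from degree $d+1$ to degree $d$. For even $d$,
$$
r_d'=\sum_{j\le d}(-1)^jc_j=\chi_d+r_d\ge\chi_d .
$$
By (\ref{euler}), we obtain $N\ge\sum c_d=2\sum r_d'\ge2nm$.
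\end{proof}

\subsection{Dependence on the dimension}

Factor $k$ into primes, and put
$$
\ell(k)=\sum r(p-1)\quad\text{if}\ k=\prod p^r\ \text{is odd},\qquad
\ell(k)=2\sum r(p-1)\quad\text{if}\ k=2\prod p^r .
$$
This number is even and is at least $\log_2k$.

\begin{theorem}\label{dim}
For every table and every $k\ge3$, one has $N_k(M)>(n-1)\ell(k)$. If $k$ or $k/2$ is prime, then (\ref{main}) holds for every table.
\end{theorem}

\begin{proof}
Let $\C_l$ be the line on which $\sigma$ acts by $\zeta^l$, and write $S(\cdot)$ for the unit sphere of a representation. Let $\mathcal V=\bigoplus_{l=1}^m\C_l^n$ be the space of sequences $y_j=\sum_{l=1}^m\zeta^{lj}c_l$ with $c_l\in\C^n$.

For $y\ne0$, the real sequence $\omega(y_j,y_{j+1})$ has the positive mean $\sum|c_l|^2\sin(2\pi l/k)$, and it contains only harmonics of order at most $m-1$. Its Fourier coefficients define an equivariant map $S(\mathcal V)\to\mathcal R=\bigoplus_{l=1}^{m-1}\C_l$. Near the zero set of this map, all $\omega(y_j,y_{j+1})$ are positive, so the normals $y_j/|y_j|$ define a point of $\P_k$.

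By the Lusternik--Schnirelman deformation argument, $X$ is covered by $N$ invariant open sets, each of which maps equivariantly to one of the critical orbits. So $\P_k$ maps equivariantly to the join $Y$ of these $N$ orbits. A partition of unity now gives an equivariant map
\begin{equation}\label{join}
S(\mathcal V)\to S(\mathcal R)*Y .
\end{equation}

If $k$ or $k/2$ is prime, then $\sigma^2$ generates a group of prime order that acts freely on both sides. By Dold's theorem \cite{Do}, the dimension of the target is at least that of the source sphere. This reads $N+2m-3\ge2nm-1$, which is (\ref{main}).

For the general bound, it suffices to treat the cases $k=p^r$ with $p$ odd and $k=2p^r$. Indeed, for different $p$ these periods have no common divisor greater than $2$, so the corresponding sets of trajectories are disjoint.

All minimal periods are then divisible by $e$, where $e=p$ for odd $p$ and $e=4$ for $p=2$. The join of two orbits maps equivariantly to the circle $S(\C_{k/e})$. Hence (\ref{join}) gives an equivariant map $S(\mathcal V)\to S(\mathcal R\oplus\C_{k/e}^a)$ with $a=\lceil N/2\rceil$.

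We apply the usual $K$-theoretic obstruction, compare \cite{Cr}. The ring $K_G^0(S(\mathcal V))$ is the representation ring of $G$ modulo the Euler class of $\mathcal V$ \cite{Se}. So this class divides the Euler class of $\mathcal R\oplus\C_{k/e}^a$. Evaluating characters at $\sigma^2$, we find that
$$
(1-\zeta^{2m})\prod_{l=1}^m(1-\zeta^{2l})^{n-1}\quad\text{divides}\quad(1-\zeta^{2k/e})^a\quad\text{in}\ \Z[\zeta].
$$
Take a $p$-adic valuation with $v(p)=1$. Then $v(1-\zeta^{2k/e})=1/(p-1)$ and $v(1-\zeta^{2m})>0$. Since $\prod_{0<l<p^r}(1-\zeta^{2l})=p^r$, the valuation of $\prod_{l=1}^m(1-\zeta^{2l})$ is $r/2$ for odd $k$ and $r$ for even $k$. Hence $2a>(n-1)\ell(k)$. Both sides are even, so $N\ge2a-1>(n-1)\ell(k)$.
\end{proof}

\section{Ellipsoids and their perturbations}

From now on, $k$ is odd.

\subsection{Families of periodic trajectories}

Split $\C^n$ into orthogonal complex blocks, $z=(z^s)$, and consider the ellipsoid $E=\{\sum\lambda_s|z^s|^2=1\}$. After multiplying each $t_j$ by a positive factor, (\ref{law}) becomes
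\begin{equation}\label{ellaw}
z^s_{j+1}-z^s_{j-1}=i\lambda_st_jz^s_j .
\end{equation}
The sequences $\rho_j^s=|z_j^s|^2$ and $\beta^s_j=\omega(z_j^s,z^s_{j+1})$ then satisfy
\begin{equation}\label{squares}
\beta_j+\beta_{j-1}=xt_j\rho_j,\qquad\rho_{j+1}-\rho_{j-1}=xt_j(\beta_j-\beta_{j-1})
\end{equation}
with $x=\lambda_s$. Since $\sum\lambda_s\rho_j^s=1$, the quantity $I=\sum\lambda_s^2\beta_j^s$ does not depend on $j$; it is one of the integrals found in \cite{AT}. Moreover,
\begin{equation}\label{tj}
2I=t_j\sum_s\lambda_s^3\rho_j^s>0 .
\end{equation}
In particular, $t_j$ is constant along any trajectory that lies in a single block.

Fix $t>0$. Call a block {\it resonant} if $\lambda_st=2\sin\alpha_s$ for some $\alpha_s\in(2\pi/k)\Z$. Since $k$ is odd, such an $\alpha_s$ is unique modulo $2\pi$. The $k$-periodic trajectories with $t_j\equiv t$ are given by $z_j^s=e^{ij\alpha_s}z^s$, where $z\in E$ has only resonant components. If there are any, they form a sphere $\Sigma_t$.

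\begin{lemma}\label{fourier}
On the normal space to $\Sigma_t$, the form $q$ is the direct sum of a non-degenerate form and of Hermitian forms $q_\theta$, where $\theta=2\pi l/k$ and $1\le l\le m$. The determinant of $q_\theta$ is a smooth non-vanishing multiple of
$$
D_\theta(z)=\sum_{s\ \mathrm{resonant}}\frac{\lambda_s^3|z^s|^2}{\cos2\alpha_s+\cos\theta}.
$$
If $D_\theta(z)=0$, then the kernel of $q_\theta$ is a complex line.
\end{lemma}

\begin{proof}
Here $q(\xi)=\sum\omega(\xi_j,\xi_{j+1})-\frac t2\sum\lambda_s|\xi_j^s|^2$. The non-resonant blocks are unconstrained, and $q$ is non-degenerate on them. In the resonant blocks, write $\xi^s_j=\sum_\theta e^{ij(\alpha_s+\theta)}\hat\xi^s_\theta$. Their contribution is
$$
k\sum_{s,\theta}A^s_\theta|\hat\xi^s_\theta|^2,\qquad A^s_\theta=\sin(\alpha_s+\theta)-\sin\alpha_s .
$$
The mode $\theta=0$ is tangent to $\Sigma_t$, and $A^s_\theta\ne0$ for all other modes.

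For a pair of modes $\pm\theta$, use the complex variables $\hat\xi_\theta$ and $\overline{\hat\xi_{-\theta}}$. Tangency to $E$ is the single complex equation
$$
\sum_s\lambda_s\big(\overline{z^s}\cdot\hat\xi^s_\theta+z^s\cdot\overline{\hat\xi^s_{-\theta}}\big)=0 .
$$
So $q_\theta$ is the restriction of a non-degenerate Hermitian form to a hyperplane. Up to a non-vanishing factor, its determinant is the value of the dual form on the defining covector. This value is proportional to
$$
\sum_s\lambda_s^2|z^s|^2\Big(\frac1{A^s_\theta}+\frac1{A^s_{-\theta}}\Big)
=\sum_s\lambda_s^2|z^s|^2\frac{2\sin\alpha_s}{\cos2\alpha_s+\cos\theta}=tD_\theta(z).
$$
When it vanishes, the kernel consists of the vectors
\begin{equation}\label{kernel}
\hat\xi^s_\theta=c\lambda_sz^s/A^s_\theta,\qquad\hat\xi^s_{-\theta}=\bar c\lambda_sz^s/A^s_{-\theta},\qquad c\in\C .
\end{equation}
\end{proof}

We perturb $E$ to $\{(1+h(x))x\mid x\in E\}$, where $h$ is a small function. The symplectic area becomes the function
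\begin{equation}\label{pert}
F_h=\sum_j(1+h(x_j))(1+h(x_{j+1}))\,\omega(x_j,x_{j+1})
\end{equation}
on $E^k$. On $\Sigma_t$, every $\omega(x_j,x_{j+1})$ equals $t/2$, so the part of $F_h$ linear in $h$ is $t\sum h(x_j)$.

We shall use the following standard fact repeatedly. Suppose that a function has a non-degenerate critical manifold, and add a small multiple of a function whose restriction to this manifold is Morse. Then the nearby critical points are non-degenerate, and they correspond bijectively to the critical points of that restriction.

\subsection{Round sphere}

\begin{lemma}\label{test}
On the unit sphere of $\C^a$, there is a function with the following property. For every divisor $e>1$ of $k$, its average over the $e$th roots of unity is a Morse function with exactly $2a$ critical $\Z_e$-orbits.
\end{lemma}

\begin{proof}
For small $\eps>0$, take
$$
\sum_{s=1}^as|z_s|^2+\sum_{e\mid k,\ e>1}\eps^e\sum_{s=1}^a\Re z_s^e .
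$$
The critical set of the first sum consists of the $a$ coordinate circles, and they are non-degenerate. After averaging over $\Z_e$, the leading term of the perturbation is $\eps^e\sum\Re z_s^e$. It has $2e$ non-degenerate critical points on each circle.
\end{proof}

\begin{theorem}\label{sharp}
For every odd $k\ge3$, there exist non-degenerate tables, arbitrarily close to the round sphere, with $N_k(M)=n(k-1)$.
\end{theorem}

\begin{proof}
The $k$-periodic trajectories of the sphere form the $m$ families $z_j=\zeta^{lj}z$, $1\le l\le m$. They are non-degenerate by Lemma \ref{fourier}. Let $h$ be a small multiple of the function from Lemma \ref{test}. Each family gives $2n$ non-degenerate trajectories, and by Lemma \ref{compact} there are no others.
\end{proof}

\section{Period nine}

For $k=9$, inequality (\ref{main}) reads $N_9\ge8n-6$.

\begin{theorem}\label{nine}
For every even $n\ge10$, there exists a smooth table $M\subset\R^{2n}$ of positive curvature with
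$$
N_9(M)\le8n-\frac{n-8}2 .
$$
In particular, (\ref{main}) fails for this table if $n\ge22$.
\end{theorem}

We start with an ellipsoid in which one family of trajectories contains both $9$-gons and triangles traversed three times. We then perturb it so that many critical points merge into a smaller number of degenerate triangles.

Write $n=2b+8$ and $\C^n=W\oplus U$, where
$$
W=V\oplus H,\qquad V=V_1\oplus\dots\oplus V_b,\qquad U=U_+\oplus U_- .
$$
Here $V_l$ and $U_\pm$ are copies of $\C^2$, and $H$ is a copy of $U$. Points are written as $(w,u)$, with $w=(v,\eta)$. Let $G=\Z_9$ act by
\begin{equation}\label{action}
\sigma(w,u)=(\zeta^2w,\zeta^3u).
\end{equation}

\subsection{A resonant ellipsoid}

Let
$$
E=\{\lambda|w|^2+\mu|u|^2=1\},\qquad\lambda=2\sin\frac{4\pi}9,\quad\mu=2\sin\frac{3\pi}9 .
$$
Among the quotients $\sin(\pi a'/9)/\sin(\pi a/9)$ with $1\le a<a'\le4$, the smallest is $\lambda/\mu$, and it occurs only once.

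\begin{lemma}\label{constant}
Along every $9$-periodic trajectory of $E$, the numbers $t_j$ in (\ref{ellaw}) are equal.
\end{lemma}

\begin{proof}
We may assume that both components of the trajectory are non-zero. Consider the recurrence
\begin{equation}\label{jacobi}
\phi_{j+1}+\phi_{j-1}=xt_j\phi_j .
\end{equation}
Let $\Delta(x)$ be the trace of its monodromy over nine steps; this is an odd polynomial. The sequence $i^{-j}z^s_j$ solves (\ref{jacobi}) for $x=\lambda_s$, and it is multiplied by $-i$ after nine steps. Hence $\Delta(\lambda)=\Delta(\mu)=0$. It also follows that this sequence does not lie on a real line, so $\rho^s_j\rho^s_{j+1}>(\beta^s_j)^2$.

We now form a Lax matrix, in the spirit of \cite{MV}. Put
\begin{align*}
\rho_j(x)&=\lambda^3(\mu^2-x^2)\rho^W_j+\mu^3(\lambda^2-x^2)\rho_j^U,\\
\beta_j(x)&=x\lambda^2(\mu^2-x^2)\beta^W_j+x\mu^2(\lambda^2-x^2)\beta_j^U .
\end{align*}
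Using the conservation of $I$, one checks that these sequences satisfy (\ref{squares}) for every $x$. Equivalently,
$$
Y_j=T_jY_{j-1}T_j^{\top},\qquad
Y_j=\begin{pmatrix}\rho_j(x)&\beta_j(x)\\ \beta_j(x)&\rho_{j+1}(x)\end{pmatrix},\quad
T_j=\begin{pmatrix}0&1\\-1&xt_j\end{pmatrix}.
$$
Therefore $\det Y_j=R(x^2)$, where $R$ is a cubic polynomial, independent of $j$, with leading coefficient $-I^2$. The monodromy has determinant $1$ and preserves $Y_0$. So, for real $x$, we have $|\Delta|\le2$ where $R(x^2)>0$, and $|\Delta|\ge2$ where $R(x^2)<0$.

The inequalities $\rho^s_j\rho^s_{j+1}>(\beta^s_j)^2$ give $R(\mu^2)>0$ and $R(\lambda^2)>0$. The polynomial $\rho_j(x)$ has a zero $x_j\in(\mu,\lambda)$, and $R(x_j^2)\le0$. Hence the roots of $R$ satisfy
$$
\mu^2<r_1\le x_j^2\le r_2<\lambda^2<r_3 .
$$
If $r_1=r_2$, then $x_j$ does not depend on $j$. Neither does $\rho^W_j/\rho^U_j$, and the lemma follows from (\ref{tj}).

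Suppose that $r_1<r_2$. Call a bounded component of $\{x\in\R\mid|\Delta(x)|>2\}$ a gap. Then there is a gap in $(\mu,\lambda)$, and all gaps on the positive half-line lie in this interval.

The polynomial $\Delta$ is the discriminant of a periodic Jacobi matrix. It can therefore be written as $\Delta=2\sin9\vartheta$, where $\vartheta$ maps the upper half-plane conformally onto the half-strip $\{|\Re\vartheta|<\pi/2,\ \Im\vartheta>0\}$ with finitely many vertical slits rising from its base. The slits are the images of the gaps, and $\vartheta(\infty)=\infty$; see \cite[Section 1]{EY}. Since $\Delta$ is odd, $\vartheta$ preserves the imaginary axis. At the positive zeros of $\Delta$, it takes the values $\pi a/9$, $1\le a\le4$, in increasing order.

The function
$$
g(y)=\log\frac{\sin\vartheta(\sqrt y)}{\sqrt y}
$$
is holomorphic in the upper half-plane and continuous on its closure, including $0$ and $\infty$. On the real axis, $\Im g$ is positive on the squares of the gaps and is zero elsewhere. The Schwarz formula
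$$
g(y)=g(\infty)+\frac1\pi\int_{r_1}^{r_2}\frac{\Im g(s)}{s-y}\,ds
$$
gives $g(\mu^2)>g(\lambda^2)$. This means that $\lambda/\mu>\sin\vartheta(\lambda)/\sin\vartheta(\mu)$, which contradicts the minimality of $\lambda/\mu$.
\end{proof}

Both blocks are resonant only for $t=1$. The $9$-periodic trajectories of $E$ therefore form seven families:
\begin{itemize}
\item three spheres $(\zeta^{lj}w,0)$, with $l=1,3,4$;
\item three spheres $(0,\zeta^{lj}u)$, with $l=1,2,4$;
\item the sphere $\Sigma=\Sigma_1$ of the polygons $(\sigma^jx)$, $x\in E$, with $\sigma$ as in (\ref{action}).
\end{itemize}
By Lemma \ref{fourier}, the first six are non-degenerate. On $\Sigma$, the two denominators in $D_\theta$ are $\cos\theta-\cos(\pi/9)$ and $\cos\theta-\frac12$. Both are negative, except for $\theta=2\pi/9$, when they have opposite signs. So the normal Hessian degenerates exactly along a hypersurface
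$$
\Gamma=\{|w|/|u|=\mathrm{const}\}\subset E\cong\Sigma ,
$$
where one eigenvalue of $q_{2\pi/9}$ crosses zero transversally.

\subsection{A function with few critical orbits}

The next lemma is the source of the saving: on $S^3$, three critical levels will replace four critical orbits. It is an elementary instance of the failure of the Borsuk--Ulam theorem for $\Z_{p^2}$, which was studied by Stolz \cite{St} and Meyer \cite{Me}.

\begin{lemma}\label{lens}
Let $\sigma$ act on $S^3\subset\C^2$ by $\zeta^2$. There exist a smooth invariant function $g$ and compact $\sigma^3$-invariant sets $A_1,A_2,A_3$ with the following properties. One has $g=a$ on $A_a$, and the nine sets $\sigma^jA_a$, $j=0,1,2$, are disjoint and contain all critical points of $g$.
\end{lemma}

\begin{proof}
Let $\Lambda=S^3/G$. The functions $P$ with $P\circ\sigma=\zeta^3P$ are the sections of a complex line bundle over $\Lambda$. This bundle is a cube, so its Euler class is divisible by $3$. Represent the Poincar\'e dual of this class by a knot, and choose a section $P$ that vanishes exactly on this knot.

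The triple covering $S^3/\langle\sigma^3\rangle\to\Lambda$ is trivial over a tubular neighborhood $O_1$ of the knot, since the class of the knot is divisible by $3$. The argument of $P$ trivializes it over $O_2=\{P^3\notin[0,\infty)\}$ and over $O_3=\{P^3\notin(-\infty,0]\}$. These three open sets cover $\Lambda$.

Choose functions $\psi_1,\psi_2$ on $\Lambda$, with regular and mutually transverse zero sets, such that
$$
\{\psi_1\le0\}\subset O_1,\qquad\{\psi_2\le0\}\subset O_2,\qquad\{\psi_1\ge0,\ \psi_2\ge0\}\subset O_3 .
$$
Let $\gamma$ be a smooth function that equals $0$ on $(-\infty,0]$, equals $1$ on $[\eps,\infty)$, and has positive derivative in between. Put
$$
g=1+\gamma(\psi_1)\big(1+\gamma(\psi_2)\big).
$$
For small $\eps$, transversality shows that at a critical point either $\psi_1\le0$, or $\psi_1\ge\eps$ and $\psi_2\notin(0,\eps)$. So the critical values belong to $\{1,2,3\}$, and the critical set at level $a$ lies in $O_a$. Let $A_a\subset S^3$ be the preimage of one sheet of the triple covering over this critical set.
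\end{proof}

We shall merge critical points by the method of Takens \cite{Ta}. We need the following version of his smoothing lemma.

\begin{lemma}\label{smooth}
Let $f$ be a continuous invariant function on a closed $G$-manifold, smooth outside an orbit $O\subset\{f=0\}$. Let $\Xi$ be an invariant vector field outside $O$, with $\Xi f>0$ on $\{|f|\le\tau\}\setminus O$. Then there is a smooth invariant function $\tilde f$, equal to $f$ on $\{|f|\ge\tau\}$, with $\Xi\tilde f>0$ on $\{|f|\le\tau\}\setminus O$.
\end{lemma}

\begin{proof}
There is a smooth function $\gamma$ on $\R$ such that $\gamma\circ f$ is smooth, $\gamma'(s)>0$ for $s\ne0$, and $\gamma(s)=s$ for $|s|\ge\tau$. Near $0$, one takes $\gamma=\sum\eps_j\gamma_j$, where each $\gamma_j$ is non-decreasing and vanishes near $0$, and the $\eps_j$ decrease fast enough.

Next, choose invariant smooth functions $\psi_j\ge0$ with compact supports in $\{|f|<\tau\}\setminus O$. We require that $\Xi\psi_j=0$ near $\{f=0\}$ and that the sets $\{\psi_j>0\}$ cover $\{f=0\}\setminus O$. Such functions are obtained by extending bump functions on this level set along the flow of $\Xi$ and cutting off. Put
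$$
\tilde f=\gamma\circ f+\sum_j\eps_j'\psi_jf .
$$
The function $f\,\Xi\psi_j$ has compact support in the set where $\Xi(\gamma\circ f)>0$. So we may choose $\eps_j'>0$ such that the series converges in $C^\infty$ and $\eps_j'|f\,\Xi\psi_j|\le2^{-j-1}\Xi(\gamma\circ f)$ on this support, for $j=1,2,\dots$ Then $\tilde f$ has the required properties.
\end{proof}

Properties (b) and (c) below are needed because all seven families of trajectories have their vertices on the same hypersurface $E$.

\begin{proposition}\label{few}
There is a smooth function $f$ on $S(V\oplus U)$, invariant under (\ref{action}), such that:
\begin{enumerate}
\item[(a)] its critical set consists of the non-degenerate critical spheres $S(U_\pm)$ and of at most $3b$ further orbits, which lie in $S(U)$;
\item[(b)] its restriction to $S(V)$ is Morse--Bott, with critical manifolds $S(V_l)$;
\item[(c)] the average of $f|_{S(U)}$ over multiplication by the ninth roots of unity is Morse--Bott, with critical manifolds $S(U_\pm)$.
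\end{enumerate}
\end{proposition}

\begin{proof}
Start with the Morse--Bott function
$$
f_1=|u_+|^2-|u_-|^2+\sum_lc_l|v_l|^2,\qquad0<c_1<\dots<c_b<1 .
$$
Its critical manifolds are $S(U_\pm)$ and the spheres $S(V_l)$.

{\it Step 1: displacing $S(V)$.} Choose a smooth map $P:V\to\C^2$ such that $P(\zeta^2v)=\zeta^3P(v)$ and $|P|=1$ near each $S(V_l)$. To construct it, normalize the map $v_l\mapsto(\bar v_{l1}^3,\bar v_{l2}^3)$ near $S(V_l)$ and cut it off. Let $\Psi(v,u)$ be the unit vector in the direction of
$$
\big(v,\ u_++\tau P(v),\ u_-+\tau P(v)\big).
$$
For small $\tau>0$, the map $\Psi$ is an equivariant diffeomorphism, equal to the identity on $S(U)$. On $S(V)$, we have $f_1\circ\Psi=f_1/(1+2\tau^2|P|^2)$. This function has property (b), and its critical values differ from all the $c_l$. The sphere $S'=\Psi(S(V))$ is disjoint from $S(U)$ and from all $S(V_l)$, and on it $u_+=u_-$.

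{\it Step 2: placing the critical set in cones.} For $1\le l\le b$ and $1\le a\le3$, choose points $e_{la}\in S(U)$ with $f_1(e_{la})=c_l$, lying on distinct complex lines. Apply Lemma \ref{lens} to each $S(V_l)$. Let $K_{la}$ be the cone formed by $e_{la}$ and the quarter-circles joining it to the points of $A_a\subset S(V_l)$. Then $f_1=c_l$ on $K_{la}$.

The $9b$ cones $\sigma^jK_{la}$, $j=0,1,2$, are pairwise disjoint, and they miss $S(U_\pm)$. They also miss $S'$, because $|u_+|>|u_-|$ on a cone away from its base.

By a partition of unity, there is an invariant function $\psi$ that equals $a$ on $K_{la}$, equals $g(v_l/|v_l|)$ near $S(V_l)$, and vanishes near $S'\cup S(U_\pm)$. Put $f_2=f_1+\eps\psi$ with small $\eps>0$. On each fiber of the projection to $S(V_l)$, the function $\psi$ is constant and $f_1$ has an isolated critical point. So the critical points of $f_2$ near $S(V_l)$ are those of $g$.

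Thus all critical points of $f_2$ outside $S(U_\pm)$ lie in the cones, and $f_2=c_l+\eps a$ on $K_{la}$. Moreover, $f_2$ has positive derivative along $\nabla f_1$ on $S(U)\setminus S(U_\pm)$.

{\it Step 3: collapsing the cones.} In geodesic polar coordinates $(r,y)$ at $e_{la}$, we have $K_{la}=\{y\in A_a,\ r\le\pi/2\}$. The directions $y\in A_a$ are orthogonal to $S(U)$.

Let $\gamma(y)\in[0,1]$ be a smooth $\sigma^3$-invariant function, supported near $A_a$ and equal to $1$ exactly on $A_a$. Let $R(r)$ be a smooth function that vanishes for $r\le\pi/2$, has positive derivative for $r>\pi/2$, and equals $r$ from slightly beyond $\pi/2$ on. The map
$$
(r,y)\mapsto\big((1-\gamma(y))r+\gamma(y)R(r),\ y\big)
$$
collapses $K_{la}$ to its vertex and is a diffeomorphism between the complements. It is the identity near $S'$ and near $S(U)\setminus\{e_{la}\}$.

Do this equivariantly for all the cones. Then $f_2$ descends to a continuous function $f_3$. Away from the vertices, $f_3$ is smooth, and its critical set is $S(U_+)\cup S(U_-)$.

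{\it Step 4: smoothing.} The levels $c_l+\eps a$ are regular for $f_3|_{S'}$. So, near these levels and away from the vertices, there is an invariant field $\Xi$ with $\Xi f_3>0$ that is tangent to $S'$ and equals $\nabla f_1$ on $S(U)$. Apply Lemma \ref{smooth} at each of these levels to obtain a smooth function $f_4$, and put $f=f_4\circ\Psi$.

Properties (a) and (b) follow from $\Xi f_4>0$. On $S(U)\setminus S(U_\pm)$, the derivative of $f$ along $\nabla f_1$ is non-negative, and it can vanish only at the vertices. This field commutes with scalars, and a complex line contains at most three vertices. So the average in (c) has positive derivative there. Near $S(U_\pm)$, it equals $f_1$.
\end{proof}

\subsection{Construction of the table}

\subsubsection{A model function}
Identify $E$ with the unit sphere by multiplying $u$ by a constant and normalizing. Choose the constant so that, in the coordinates of the unit sphere, $\Gamma=\{\kappa=0\}$, where $\kappa=|u|^2-|w|^2$. In the same coordinates, put $L=\bar u\cdot\eta$. Then $L\circ\sigma=\zeta^{-1}L$.

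To account for the degeneracy along $\Gamma$, we introduce a complex variable $Z$, on which $\sigma$ acts by $\zeta$. Consider the invariant function
$$
\Phi_0=\kappa|Z|^2+4\Re(ZL)+|\eta|^2-2|L|^2
$$
on $E\times\C$. Away from $\Gamma$, one can eliminate $Z$ by passing to the critical value in this variable. The result is
$$
\phi_0=|\eta|^2-(2+4/\kappa)|L|^2 .
$$

\begin{lemma}\label{modelcrit}
The function $\Phi_0$ is Morse--Bott, with critical manifolds $S(V\oplus U)\times\{0\}$ and $S(H)\times\{0\}$.
\end{lemma}

\begin{proof}
At a critical point over $\Gamma$, the derivative in $Z$ gives $L=0$. Varying $\eta$ in the complex direction of $u$ gives $Z=0$. Then $d|\eta|^2=0$, so $\eta=0$.

Now consider a critical point of $\phi_0$ with $\eta\ne0$. If $u=0$, then $v=0$. Suppose that $u\ne0$. Since $2+4/\kappa\ne0$, varying the direction of $\eta$ shows that $L=0$ or $|L|=|u||\eta|$. In the first case, $d\phi_0=d|\eta|^2\ne0$.

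In the second case, restrict $\phi_0$ to the set where $\eta$ is proportional to $u$. There it equals $-|\eta|^2(\kappa^2+2\kappa+2)/\kappa$. Varying $|\eta|$ with $u$ fixed shows that $v=0$. On the subset $v=0$, we have $|\eta|^2=(1-\kappa)/2$ and
$$
\phi_0=\frac{\kappa^2+\kappa}2-\frac1\kappa .
$$
The derivative $\kappa+\frac12+\kappa^{-2}$ is positive for $0<|\kappa|\le1$, so this case is impossible as well.

Along $S(V\oplus U)$, the function $\Phi_0$ vanishes to second order. Its quadratic part in $Z$ and the component of $\eta$ along $u$ has determinant $-\kappa^2-4|u|^2\ne0$, and it is positive definite in the other components of $\eta$. Along $S(H)$, we have $\phi_0=1-|v|^2-|u|^2+2|L|^2+\dots$, which is also non-degenerate.
\end{proof}

Extend the function $f$ of Proposition \ref{few} to $E$. Near $\{\eta=0\}$, take its value at the normalization of $(v,u)$, and cut off by a function of $|\eta|$. For small $\eps>0$, put
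$$
\Phi=\Phi_0+\eps f,\qquad\phi=\phi_0+\eps f .
$$
The function $\Phi$ is even in $(\eta,Z)$. By Lemma \ref{modelcrit}, its critical set consists of the non-degenerate spheres $S(H)$ and $S(U_\pm)$, and of the at most $3b$ orbits from property (a). We call the latter orbits {\it exceptional}.

\subsubsection{Proof of Theorem \ref{nine}}
In (\ref{pert}), take
$$
h=\delta h_1+\delta^2h_2,\qquad h_1=\gamma(\kappa)\Re L .
$$
Here $\gamma$ is supported near $0$, with $\gamma(0)=0$ and $\gamma'(0)\ne0$, and $h_2$ will be chosen below. For small $\delta$, the resulting table has positive curvature. By Lemma \ref{compact}, its $9$-periodic trajectories lie near the seven families.

{\it Step 1: rescaling near $\Sigma$.} Use equivariant tubular coordinates $(x,y)$, where $x\in E\cong\Sigma$ and $y$ is a normal vector. Since $\sum h_1(\sigma^jx)=0$, we have
$$
F_h=\mathrm{const}+q_x(y)+\delta\ell_x(y)+\delta^2\Big(k_1(x)+\sum_jh_2(\sigma^jx)\Big)+O\big((|y|+\delta)^3\big).
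$$
The linear form $\ell_x$ and the function $k_1$ are invariant, depend only on $h_1$, and vanish where $\gamma(\kappa)$ vanishes identically.

Near $\Gamma$, split the normal bundle into the eigenline of the small eigenvalue of $q_{2\pi/9}$ and its complement, on which $q$ is non-degenerate. On the eigenline, define a coordinate $Z$ by $d\kappa(\xi_j)=\Re(\zeta^jZ)$. This is a coordinate: on the vector (\ref{kernel}), its value is a non-zero multiple of $c$ times the $U$-term of $D_{2\pi/9}$. The shift multiplies $Z$ by $\zeta$.

On the eigenline, $q$ is a non-vanishing multiple of $\kappa|Z|^2$. At the points of $\Gamma$,
\begin{equation}\label{linear}
\ell_x=\gamma'(0)\sum_j\Re(\zeta^jZ)\Re(\zeta^{-j}L)=\frac92\gamma'(0)\Re(ZL).
\end{equation}

We claim that the critical points of $F_h$ near $\Sigma$ satisfy $y=O(\delta)$. Away from $\Gamma$, this follows from the non-degeneracy of $q$. Near $\Gamma$, write $y=(Z,y')$. The equation $\partial_{y'}F_h=0$ gives $y'=O(\delta+|y|^2)$. The derivative in $x$ transverse to $\Gamma$ gives
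$$
|Z|^2=O\big(|y'|^2+|y|^3+\delta|y|+\delta^2\big).
$$
Together, these estimates prove the claim.

So we put $y=\delta Y$ and consider bounded $Y$. As $\delta\to0$, the functions $\delta^{-2}(F_h-\mathrm{const})$ converge in $C^\infty$ to
\begin{equation}\label{limit}
q_x(Y)+\ell_x(Y)+k_1(x)+\sum_jh_2(\sigma^jx).
\end{equation}

{\it Step 2: the choice of $h_2$.} Eliminate the non-degenerate variables from (\ref{limit}), and multiply $Z$ by a suitable positive function of $\kappa$. We obtain
$$
\pm\big(\kappa|Z|^2+4\Re(Z\tilde L)\big)+k_2(x)+\sum_jh_2(\sigma^jx),
$$
where $\tilde L$ and $k_2$ are supported near $\Gamma$. This formula can be used on all of $E\times\C$, since away from these supports $Z$ is merely an additional non-degenerate variable.

By (\ref{linear}), we can choose $\gamma'(0)$ so that $\tilde L=L$ on $\Gamma$. Then $(L-\tilde L)/\kappa$ is smooth. The substitution $Z\mapsto Z+2\overline{(L-\tilde L)}/\kappa$ replaces $\tilde L$ by $L$ and adds a smooth invariant function of $x$. We can therefore choose an invariant $h_2$ so that the resulting function is $\pm\Phi$.

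None of these operations affects the critical points or their non-degeneracy. Near $S(W)$ and $S(U)$, we have $h_1=0$ and $9h_2=\pm\phi$.

{\it Step 3: breaking the critical spheres.} Near the six non-degenerate families, the perturbation is $\delta^2h_2$. For the three families in $W$, the relevant function is $\phi|_{S(W)}=|\eta|^2+\eps f$, which is already invariant under the ninth roots of unity. By (b), it is Morse--Bott, with critical manifolds $S(V_l)$ and $S(H)$. For the three families in $U$, the relevant function is a multiple of the average described in (c).

Add to $h_2$ a small multiple of a function that is supported near the spheres $S(V_l)$, $S(H)$ and $S(U_\pm)$, and that restricts on each of them to the function of Lemma \ref{test}. For small $\delta$, the six families then give
$$
3\cdot2\dim_\C W+3\cdot2\dim_\C U=6n
$$
trajectories. The critical spheres $S(H)$ and $S(U_\pm)$ of (\ref{limit}) break into $8+4+4=16$ non-degenerate orbits, and each of these gives one trajectory. Every other trajectory lies near an exceptional orbit.

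{\it Step 4: the exceptional orbits do not split.} Near an exceptional orbit, $q_x$ is non-degenerate and $h=\delta^2h_2$. The function $h_2$ is invariant there, and its only critical points are the points of this orbit.

For $y=0$, all values $h(x_j)$ equal $h(x)$. So (\ref{pert}) gives $dF_h=(1+h(x))\sum_jdh(x_j)$ at such points. The second derivatives of $F_h-F$ are $O(\delta^2)$. Hence
\begin{align*}
\partial_yF_h&=2q_x(y,\cdot)+O\big(|y|^2+\delta^2|y|+\delta^2|dh_2(x)|\big),\\
\partial_xF_h&=9\delta^2(1+h(x))\,dh_2(x)+O\big(|y|^2+\delta^2|y|\big).
\end{align*}
At a critical point, the first equation gives $|y|\le C\delta^2|dh_2(x)|$. The second then gives $|dh_2(x)|\le C'\delta^2|dh_2(x)|$. For small $\delta$, it follows that $dh_2(x)=0$ and $y=0$. So each exceptional orbit gives exactly one trajectory.

Altogether, $N_9\le6n+16+3b=8n-b$. \qed

\begin{remark}
{\rm For odd $k$, Theorems \ref{generic} and \ref{sharp} place the least value of $N_k$ over non-degenerate tables between $(n-1)(k-1)+2$ and $n(k-1)$. They identify it when $k$ is a prime power. We have not determined it for the other periods. It would also be interesting to find the order of magnitude of the minimum over all tables when both $n$ and $k$ are large.}
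\end{remark}

\end{document}
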